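\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\A}{\mathfrak{A}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sylow subgroups and hook Specht modules]
{Sylow subgroups and the vertices of hook Specht modules: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30, Secondary 20C20, 20D20}
\keywords{Specht module, vertex, relative trace, Sylow subgroup}

\begin{abstract}
Giannelli, Lim and Wildon characterized the Sylow $p$-subgroups of symmetric
and alternating groups by their elementary abelian subgroups, and used this to
show that certain Specht modules $S^{(kp-p,1^p)}$ have Sylow subgroups as
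vertices. We give short, independent proofs of both theorems. The proof of the
second is one computation with traces. It applies to every $S^{(n-r,1^r)}$ with
$n$ divisible by $p$, and so also settles their conjecture on these modules.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the two main theorems of Giannelli, Lim and
Wildon \cite{GLW}, each in a stronger form. The first theorem concerns the
symmetric group $\S_n$ and the alternating group $\A_n$. Fix a prime $p$. For
$d\ge1$ put $n_d=\lfloor n/p^d\rfloor$, and let $E_d\le\S_n$ be a direct
product of $n_d$ elementary abelian groups of order $p^d$, each acting regularly
on its support, the supports being pairwise disjoint.

\begin{theorem}\label{thm:char}
For a $p$-subgroup $Q$ of $G\in\{\S_n,\A_n\}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is a Sylow $p$-subgroup of $G$.
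\item[(b)] Every elementary abelian $p$-subgroup of $G$ is $G$-conjugate to a
subgroup of $Q$.
\item[(c)] For each $d\ge1$, the group $E_d\cap G$ is $\S_n$-conjugate to a
subgroup of $Q$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is \cite[Theorem 1.1]{GLW}. Sylow's theorem
gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. We prove
(c)$\Rightarrow$(a) by showing that $E_d$ accounts for the $d$th term in
Legendre's formula for the power of $p$ dividing $n!$. No classification of
elementary abelian subgroups is needed.

For the second theorem let $F$ be any field of characteristic $p$. A
\emph{vertex} of an indecomposable module $M$ for a finite group $G$ over $F$ is
a subgroup $Q$, minimal such that $M$ is a summand of a module induced from $Q$.
By Green \cite{Green}, vertices are $p$-groups and are unique up to conjugacy.
The Specht module $S^{(n-r,1^r)}$ is indecomposable if $p$ is odd
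\cite[Corollary 13.18]{James}, and also if $p=2$ and $n$ is even
\cite[Theorem 4.1]{Murphy}.

\begin{theorem}\label{thm:vertex}
If $p$ divides $n$ and $0\le r<n$, then the vertices of the $F\S_n$-module
$S^{(n-r,1^r)}$ are the Sylow $p$-subgroups of $\S_n$.
\end{theorem}

Theorem 1.2 of \cite{GLW} is the case in which $p$ is odd, $r=p$ and $n=kp$,
with $k\equiv1$ mod $p$ and $k\not\equiv1$ mod $p^2$. Their Theorem 1.3, which
places certain elementary abelian subgroups inside vertices, also follows, since
every $p$-subgroup lies in a Sylow subgroup. For odd $p$ the full statement is
\cite[Conjecture 10.2]{GLW}; we know of no earlier proof.

We deduce Theorem~\ref{thm:vertex} from the next result, without using
Theorem~\ref{thm:char}. For groups $R\le P$ acting on $W$ and
$\phi\in\End_{FR}(W)$, write $\Tr_R^P\phi=\sum_{gR\in P/R}g\phi g^{-1}$.

\begin{theorem}\label{thm:form}
Suppose that $p$ divides $n$ and $0\le r<n$. Let $W=S^{(n-r,1^r)}$ and let $P$
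be a Sylow $p$-subgroup of $\S_n$. There is a linear map $t:\End_F(W)\to F$
such that
\begin{enumerate}
\item[(i)] $t(1_W)\ne0$;
\item[(ii)] $t(\Tr_R^P\phi)=|P:R|\,t(\phi)$ for all $R\le P$ and all
$\phi\in\End_{FR}(W)$.
\end{enumerate}
\end{theorem}

The ordinary trace satisfies (ii), but satisfies (i) only if $p\nmid\dim W$.
Our map $t$ is a partial trace: it adds up a set of diagonal entries whose size
is prime to $p$.

\subsection*{Background}
Modules of dimension prime to $p$ have Sylow subgroups as vertices
\cite{Green}, and the usual proof of this by traces is the model for
Section~\ref{sec:deduce}. For hook Specht modules, the case $p=2$ of
Theorem~\ref{thm:vertex} is due to Murphy and Peel \cite{MP}. When $p\nmid n$,
Wildon \cite{Wildon} showed that an indecomposable $S^{(n-r,1^r)}$ has a Sylow
$p$-subgroup of $\S_{n-r-1}\times\S_r$ as a vertex.

The closest earlier work is \cite{GLW}. There a vertex of $S^{(kp-p,1^p)}$ is
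shown to contain a conjugate of each maximal elementary abelian subgroup. Some
of these subgroups are treated by generic Jordan types, and the others by a long
filtration argument in a Brauer quotient. Theorem~\ref{thm:char} then identifies
the vertex. Danz and Giannelli \cite{DG} also used Brauer quotients at
elementary abelian subgroups, to find the vertices of a family of simple modules
labelled by hooks.

Several of our ingredients come from this literature. The description of hook
Specht modules by exterior powers goes back to Peel \cite{Peel} and Hamernik
\cite{Hamernik}; see also \cite{MZ} and \cite[Section 5]{GLW}. Our choice of
diagonal entries is suggested by the Brauer construction \cite{Broue}, although
we need none of its theory. The cancellation along orbits that ends the proof of
Lemma~\ref{lemma:key} has a forerunner in \cite[Proposition 9.4]{GLW}. For
regular elementary abelian subgroups, Lemma~\ref{lemma:cell} is essentially
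contained in \cite[Section 3]{DG}. The new steps are the partial trace and the
proof that it does not depend on a base point (Lemma~\ref{lemma:key}).

\subsection*{Outline}
Sections~\ref{sec:charS} and~\ref{sec:charA} prove Theorem~\ref{thm:char}. The
rest of the paper can be read without them. Section~\ref{sec:deduce} derives
Theorem~\ref{thm:vertex} from Theorem~\ref{thm:form}, Section~\ref{sec:hook}
sets up the exterior algebra, and Section~\ref{sec:form} proves
Theorem~\ref{thm:form}. Section~\ref{sec:problems} records two questions that
our arguments leave open.

\section{Proof of Theorem~\ref{thm:char} for symmetric groups}\label{sec:charS}

For $d\ge0$, call the sets $\{(i-1)p^d+1,\ldots,ip^d\}$ with $1\le i\le n/p^d$
the \emph{cells of level $d$}. A cell of level $d\ge1$ is the union of $p$ cells
of level $d-1$, its \emph{parts}. Let $P$ be the standard Sylow $p$-subgroup of
$\S_n$ (see \cite[Section 4.1]{JK}). It has one generator for each cell of level
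$d\ge1$, which shifts that cell cyclically by $p^{d-1}$ places and fixes all
other points. Thus $P$ permutes the cells of each level, and each orbit of $P$
lies in a cell.

\begin{lemma}\label{lemma:cell}
If a non-trivial subgroup $R\le P$ is transitive on its support $\Delta$, then
$\Delta$ is a cell.
\end{lemma}

\begin{proof}
The set $\Delta$ lies in an orbit of $P$, so there is a smallest cell $B$
containing it. For $g\in R$ the cell $gB$ also contains $\Delta$, so $gB=B$. By
minimality $\Delta$ meets two parts of $B$. Hence some $g\in R$ permutes the $p$
parts of $B$ non-trivially. As $g$ is a $p$-element, it permutes them in a
$p$-cycle, and so moves every point of $B$. Therefore $\Delta=B$.
\end{proof}

Given $Q\le P$, let $Q_d$ consist of the elements of $Q$ that stabilize every
cell of level $d$. Then $1=Q_0\le Q_1\le\cdots$, and $Q_d=Q$ once $p^d>n$.

\begin{lemma}\label{lemma:index}
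If $Q\le P$ contains an $\S_n$-conjugate of $E_d$, then
$|Q_d:Q_{d-1}|\ge p^{n_d}$.
\end{lemma}

\begin{proof}
Write the conjugate as a product $R_1\times\cdots\times R_{n_d}$ of its regular
factors. By Lemma~\ref{lemma:cell} their supports are cells of level $d$, so
every $R_i$ lies in $Q_d$. On the set of cells of level $d-1$, the $R_i$ induce
$n_d$ non-trivial $p$-groups with disjoint supports. The kernel of $Q_d$ on this
set is $Q_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char} for $G=\S_n$]
Assume (c), and conjugate $Q$ into $P$. Lemma~\ref{lemma:index} gives
$|Q|\ge p^{n_1+n_2+\cdots}$, which is $|P|$ by Legendre's formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:char} for alternating groups}\label{sec:charA}

\subsection*{Case $p\ge3$}
Every $E_d$ lies in $\A_n$, so the result for $\S_n$ applies.

\subsection*{Case $p=2$}
Assume (c), and conjugate $Q$ into $P$ by an element of $\S_n$. For $d\ge2$ we
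have $E_d\le\A_n$, because a non-identity element of a regular factor is a
product of $2^{d-1}$ transpositions. If $n\le5$ then $E_2$ is a Sylow
$2$-subgroup of $\A_n$ and we are done, so let $n\ge6$.

By (c), there are disjoint transpositions $\tau_1,\ldots,\tau_{n_1}$ all of
whose even products lie in $Q$. Let $\Delta_i$ be the support of $\tau_i$. An
element of $P$ that fixes one point of a cell of level $1$ fixes the other, and
$P$ fixes $n$ if $n$ is odd. So the support $\Delta_i\cup\Delta_j$ of
$\tau_i\tau_j$ is a union of cells of level $1$ whenever $i\ne j$. As $n_1\ge3$,
each $\Delta_i$ is the intersection of two such unions, and is therefore itself
a cell. Hence the even products lie in $Q_1$, and $|Q_1|\ge2^{n_1-1}$. Applying
Lemma~\ref{lemma:index} for all $d\ge2$, we obtain
$|Q|\ge2^{(n_1-1)+n_2+\cdots}$. This is the order of a Sylow $2$-subgroup
of~$\A_n$.\qed

\section{Proof of Theorem~\ref{thm:vertex} from Theorem~\ref{thm:form}}
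\label{sec:deduce}

Higman's criterion \cite[Proposition 3.6.4]{Benson} states that an $FG$-module
$W$ is a summand of a module induced from $Q\le G$ if and only if
$1_W=\Tr_Q^G\phi$ for some $\phi\in\End_{FQ}(W)$. Apply it with $G=\S_n$,
$W=S^{(n-r,1^r)}$ and $Q$ a vertex of $W$. Splitting $G/Q$ into $P$-orbits gives
\[
1_W=\sum_g\Tr_{P\cap gQg^{-1}}^P(g\phi g^{-1}),
\]
where $g$ runs over representatives of the double cosets $PgQ$. By
Theorem~\ref{thm:form},
\[
0\ne t(1_W)=\sum_g|P:P\cap gQg^{-1}|\;t(g\phi g^{-1}).
\]
So one of these indices is prime to $p$, and $P\le gQg^{-1}$ for the
corresponding $g$. Since $Q$ is a $p$-group, it is a Sylow $p$-subgroup.\qed

\section{Hook Specht modules}\label{sec:hook}

Let $N$ be the natural permutation $F\S_n$-module, with basis $e_1,\ldots,e_n$,
and let $\Lambda=\bigoplus_m\Lambda^m$ be its exterior algebra. It has a basis
of monomials $e_I=e_{i_1}\wedge\cdots\wedge e_{i_m}$, one for each subset
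$I=\{i_1<\cdots<i_m\}$ of $\{1,\ldots,n\}$.

For $1\le a\le n$ define two linear operators on $\Lambda$. The first is
$\epsilon_a(u)=e_a\wedge u$. The second is the contraction $\partial_a$, which
sends $e_I$ to $(-1)^{s-1}e_{I\setminus\{a\}}$ if $a=i_s$, and to $0$ if
$a\notin I$. For $g\in\S_n$ we have $g\epsilon_ag^{-1}=\epsilon_{ga}$ and
$g\partial_ag^{-1}=\partial_{ga}$. Hence the simplicial boundary map
$\delta=\sum_a\partial_a$ commutes with $\S_n$. It satisfies the familiar
identities
\begin{equation}\label{eq:homotopy}
\delta^2=0,\qquad \delta\epsilon_a+\epsilon_a\delta=1 .
\end{equation}
The following model of the Specht module is classical.

\begin{lemma}\label{lemma:model}
For $0\le r<n$ we have $S^{(n-r,1^r)}\cong\delta(\Lambda^{r+1})$.
\end{lemma}

\begin{proof}
Identify the $(n-r,1^r)$-tabloid having $i_1,\ldots,i_r$, in that order, below
its first row with $e_{i_1}\otimes\cdots\otimes e_{i_r}$. Antisymmetrization,
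\[
e_{i_1}\wedge\cdots\wedge e_{i_r}\longmapsto\sum_{\sigma\in\S_r}\sgn(\sigma)\,
e_{i_{\sigma(1)}}\otimes\cdots\otimes e_{i_{\sigma(r)}},
\]
is an injective homomorphism $\Lambda^r\to N^{\otimes r}$ in any characteristic.
For distinct $i_0,\ldots,i_r$, it sends
$\delta(e_{i_0}\wedge\cdots\wedge e_{i_r})$ to the same signed sum taken over
all permutations $\sigma$ of $\{0,\ldots,r\}$. This is the polytabloid of a
tableau with first column $i_0,\ldots,i_r$, and the polytabloids span
$S^{(n-r,1^r)}$ by definition.
\end{proof}

\section{Proof of Theorem~\ref{thm:form}}\label{sec:form}

Take $W=\delta(\Lambda^{r+1})$. Let $\Omega$ be a largest orbit of $P$ on
$\{1,\ldots,n\}$, let $q=|\Omega|$, a power of $p$, and let $\Gamma$ be the
complement of $\Omega$. Let $H\unlhd P$ be the kernel of the action on $\Omega$.
As $p$ divides $n$, the group $P$ fixes no point. Being a maximal $p$-subgroup,
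$P$ is the direct product of the groups it induces on its orbits. So $H$ fixes
no point of $\Gamma$, and \emph{every orbit of $H$ on $\Gamma$ has size
divisible by $p$}.

Choose a $P$-invariant subset $A\subseteq\Gamma$, as large as possible subject
to $|A|\le r$, and put $j=r-|A|$. Then
\[
0\le j\le q-1.
\]
Indeed, if $j\ge q$ then $A\ne\Gamma$, because $r<n$, and we could add a further
orbit to $A$. Let $\pi:\Lambda\to\Lambda$ be the projection that fixes $e_I$ if
$I\cap\Gamma=A$ and kills all other monomials. It commutes with $P$, and with
$\partial_a$ for each $a\in\Omega$.

For $\phi\in\End_F(W)$, let $\hat\phi\in\End_F(\Lambda)$ be $\phi\delta$ on
$\Lambda^{r+1}$ and zero in all other degrees. Since $\delta^2=0$, we have
$\delta\hat\phi=\hat\phi\delta=0$. For $x\in\Omega$ define
\[
t_x(\phi)=\tr(\pi\hat\phi\,\epsilon_x),
\]
where $\tr$ is the ordinary trace on $\Lambda$. Conjugating by $g\in P$ shows
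that
\begin{equation}\label{eq:conj}
t_x(g\phi g^{-1})=t_{g^{-1}x}(\phi).
\end{equation}

\begin{lemma}\label{lemma:key}
If $\phi$ commutes with $H$, then $t_x(\phi)=t_y(\phi)$ for all $x,y\in\Omega$.
\end{lemma}

\begin{proof}
Put $\psi=\hat\phi\,\epsilon_x\epsilon_y$. Then $\delta\psi=0$, and $\psi$
commutes with $H$ because $H$ fixes $x$ and $y$. By \eqref{eq:homotopy} we have
$\hat\phi\,\epsilon_x\delta=\hat\phi(1-\delta\epsilon_x)=\hat\phi$, and so
\[
\psi\delta=\hat\phi\,\epsilon_x(1-\delta\epsilon_y)
=\hat\phi\,\epsilon_x-\hat\phi\,\epsilon_y .
\]
Since $\pi$ commutes with $\partial_a$ for $a\in\Omega$, it follows that
\begin{align*}
t_x(\phi)-t_y(\phi)&=\tr(\pi\psi\delta)=\tr(\delta\pi\psi)
=\tr\bigl((\delta\pi-\pi\delta)\psi\bigr)\\
&=\sum_{a\in\Gamma}\tr\bigl((\partial_a\pi-\pi\partial_a)\psi\bigr).
\end{align*}
Conjugation by $h\in H$ fixes $\pi$ and $\psi$ and sends $\partial_a$ to
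$\partial_{ha}$. So the summand is constant on each orbit of $H$ on $\Gamma$.
These orbits have sizes divisible by $p$, and the sum is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
Fix $x\in\Omega$ and let $t=t_x$.

(i) By definition, $t(1_W)$ is the sum of the coefficients of $e_I$ in
$\delta\epsilon_xe_I$, over the $r$-sets $I$ with $I\cap\Gamma=A$. The
coefficient is $0$ if $x\in I$. It is $1$ if $x\notin I$, since
$\delta\epsilon_xe_I=e_I-e_x\wedge\delta e_I$. Hence
\[
t(1_W)=\binom{q-1}{j}=(-1)^j\ne0\quad\text{in $F$},
\]
where we use $(1+X)^{q-1}=(1+X^q)/(1+X)$ in $F[[X]]$ and $0\le j\le q-1$.

(ii) Let $\theta=\Tr_R^{HR}\phi$. Coset representatives for $HR/R$ may be chosen
in $H$, which fixes $x$, so \eqref{eq:conj} gives $t(\theta)=|HR:R|\,t(\phi)$.
Now $\theta$ commutes with $H$. By \eqref{eq:conj} and Lemma~\ref{lemma:key},
$t(g\theta g^{-1})=t(\theta)$ for every $g\in P$. Therefore
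\[
t(\Tr_R^P\phi)=t(\Tr_{HR}^P\theta)=|P:HR|\,t(\theta)=|P:R|\,t(\phi).\qedhere
\]
\end{proof}

In the case treated in \cite[Theorem 1.2]{GLW}, the set $A$ is the unique orbit
of $P$ of size $p$, and $j=0$. The partial trace $t(\phi)$ is then a single
matrix entry, namely the coefficient of $e_A$ in $\phi(\delta(e_x\wedge e_A))$.

\section{Open problems}\label{sec:problems}

\subsection*{Sylow subgroups}
Our proof of Theorem~\ref{thm:char} depends on supports of permutations, so it
does not address the following question from \cite[Section 10]{GLW}.

\begin{problem}
For which finite simple groups $G$ and primes $p$ are conditions
\textup{(a)} and \textup{(b)} of Theorem~\ref{thm:char} equivalent?
\end{problem}

\subsection*{Sources}
By Theorem~\ref{thm:vertex}, the restriction of $S^{(n-r,1^r)}$ to $P$ has an
indecomposable summand with vertex $P$ when $p$ divides $n$. The partial trace
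does not identify this summand. The case $r=p$ of the next problem is posed in
\cite[Section 10]{GLW}.

\begin{problem}
Find the sources of $S^{(n-r,1^r)}$ when $p$ is odd and divides $n$.
\end{problem}

\end{document}
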